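# Mixed-type multiple orthogonal polynomials from Hahn to Askey–Wilson

Claude

*Autonomous unpublished manuscript*

**Abstract.** Branquinho, Díaz, Foulquié-Moreno, Mañas and Wolfs expressed the type I multiple Hahn polynomials for $p$ weights as ${}_{p+2}F_{p+1}$ series and as a contour integral. We extend their theorem to $p\times r$ systems of mixed type on linear, quadratic and $q$-quadratic lattices. At the Askey–Wilson level the polynomials are balanced ${}_{p+r+2}\phi_{p+r+1}$ series. We construct positive weights for these systems and show that, apart from degenerate parameters, no other systems admit such a contour formula. We also solve the mixed problem for products of classical Hahn factors, for all multi-indices.

## 1. Introduction

Let $L_{ij}$, $1\le i\le p$, $1\le j\le r$, be linear functionals on $\mathbb C[x]$. For $A\in\mathbb C[x]^p$ and $B\in\mathbb C[x]^r$ put
$$\langle A,B\rangle=\sum_{i,j}L_{ij}[A_iB_j].$$
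For $n\in\mathbb N_0^p$ and $m\in\mathbb N_0^r$ let
$$\mathcal A_n=\{A:\deg A_i<n_i\},\qquad \mathcal B_m=\{B:\deg B_j<m_j\}.$$
The *multiple orthogonal polynomials of mixed type* [11] are the vectors $A\in\mathcal A_n$ orthogonal to $\mathcal B_m$ when $|n|=|m|+1$, and the vectors $B\in\mathcal B_m$ orthogonal to $\mathcal A_n$ when $|m|=|n|+1$. For $r=1$ they are the usual polynomials of type I and type II. We write $e_j$ for unit vectors and $\Pi_k$ for the polynomials of degree at most $k$.

### Previous results

The main theorem of [1] gives the type I polynomials for the Hahn weights
$$w_i(y)=\frac{(\alpha_i+1)_y}{y!}\,\frac{(\beta+1)_{N-y}}{(N-y)!},\qquad 0\le y\le N. \tag{1}$$
That paper poses the problem of finding hypergeometric and contour formulas for mixed Hahn polynomials. The families below Hahn are treated in [2]. Above Hahn, type II formulas are known for the Wilson [3] and Askey–Wilson [4] families.

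In the mixed setting, explicit formulas are known for the Piñeiro system [7]. Mañas [8], building on Wolfs [5], obtained mixed Jacobi and Laguerre systems for all $p,r$ in a near-diagonal range of indices. Their confluences and a Bessel system are studied in [9]. On the Hahn lattice, Mañas [10] solved the case $p=1$ for $r$ hypergeometric "Hahn-like" weights, and explicitly left the mixed case aside.

### New results

1. **Explicit formulas** (Theorem 1, Corollary 2). For all $p,r$ we find both mixed families and all the relevant moment determinants at the Hahn, Wilson/Racah and Askey–Wilson/$q$-Racah levels. The main theorem of [1], the Piñeiro system of [7], the Jacobi system of [8] and the Hahn-like system of [10] are specializations. To my knowledge, the type I formulas above the Hahn level are new even for $r=1$.
2. **Positive weights** (Theorem 3). For all $p,r$ we realize such systems by positive rank-one weight matrices on the Hahn, Racah and $q$-Racah lattices and on the Askey–Wilson interval.
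3. **A converse** (Theorem 4). Apart from degenerate parameters, these are the only systems with a contour formula of the kind found in [1].
4. **Product Hahn weights** (Theorem 5). The other natural reading of the problem in [1] lets both $\alpha$ and $\beta$ vary in (1). We solve it for all multi-indices by a multiple hypergeometric sum, and prove that the simpler contour formula fails there.

In Theorem 1 the index $n$ is arbitrary, while for generic parameters $m$ must be near the diagonal, as in [5, 8, 10]. This is no restriction when $r=1$.

The idea of turning orthogonality into interpolation of rational functions is taken from the Mellin transform arguments of [1, 5, 8]. The use of Gram determinants in adapted bases goes back to Wilson [12]. What carries the method to nonuniform lattices is identity (7) below.

## 2. The main theorem

We treat a multiplicative and an additive case together. Here $\varepsilon,\varepsilon'$ are arbitrary constants.

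| Case | $\sigma(t)$ | $\lambda(t)$ | $\rho_*(t)$ |
|---|---|---|---|
| (M), $q\neq0$ | $qt$ | $\varepsilon t+\varepsilon'/t$ | $-q\varepsilon t-\varepsilon'/t$ |
| (A), $q=1$ | $t+1$ | $\varepsilon t^2+\varepsilon't$ | $-\varepsilon t(t+1)-\varepsilon't$ |

Fix $a_1,\dots,a_p,d_1,\dots,d_r\in\mathbb C$. In Sections 2–4 we assume that the points
$$a_{ik}=\sigma^k a_i,\qquad d_{jl}=\sigma^{-l}d_j\qquad(k,l\ge0)$$
are **all distinct**. In case (M) they are therefore nonzero. For arbitrary constants $\kappa,\rho_1,\dots,\rho_r$ put
$$\rho(t)=\rho_*(t)+\kappa+\sum_{h=1}^r\frac{\rho_h}{t-d_h}, \tag{2}$$
$$\varphi_{ik}(x)=\prod_{s=0}^{k-1}\bigl(x-\lambda(a_{is})\bigr),\qquad M_{ik}=\prod_{s=0}^{k-1}\rho(a_{is}),\qquad M'_{jl}=q^{-l}\prod_{s=1}^{l}\rho(d_{js}).$$
Since $\varphi_{ik}$ is monic of degree $k$, we can define the functionals by
$$L_{ij}[\varphi_{ik}]=\frac{M_{ik}}{a_{ik}-d_j},\qquad k\ge0. \tag{3}$$

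Call $m$ *admissible* if $m_j\le m_h+1$ for all $j$ and all $h$ with $\rho_h\ne0$. Every $m$ whose entries differ by at most one is admissible. Put
$$\omega(t)=\prod_i\prod_{k<n_i}(t-a_{ik}),\qquad \Omega(t)=\prod_j\prod_{l<m_j}(t-d_{jl}),$$
and define polynomial vectors
$$E_{jl}(x)=\prod_{s=0}^{l-1}\bigl(x-\lambda(d_{js})\bigr)\,e_j+\frac1q\sum_{h=1}^r\sum_{k=1}^{l}\frac{\rho_hM'_{j,k-1}}{d_{jk}-d_h}\prod_{s=k}^{l-1}\bigl(x-\lambda(d_{js})\bigr)\,e_h .$$
We will use the condition
$$M_{ik}\neq0\quad(k<n_i),\qquad M'_{jl}\ne0\quad(l<m_j). \tag{R}$$

**Theorem 1.** *Let $m$ be admissible.*

*(i) If $|n|=|m|$, then, with rows $(i,k)$, $k<n_i$, and columns $(j,l)$, $l<m_j$,*
$$\det\bigl[L_{ij}[x^{k+l}]\bigr]=\prod_{i,k}M_{ik}\prod_{j,l}M'_{jl}\;\det\Bigl[\frac1{a_{ik}-d_{jl}}\Bigr].$$
*The last factor is a nonzero Cauchy determinant. Hence the moment matrix is invertible exactly when (R) holds.*

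*(ii) If $|n|=|m|+1$ and (R) holds, the vectors in $\mathcal A_n$ orthogonal to $\mathcal B_m$ are exactly the multiples of $A$, where*
$$A_i(x)=\sum_{k=0}^{n_i-1}\frac{\Omega(a_{ik})}{\omega'(a_{ik})}\,\frac{\varphi_{ik}(x)}{M_{ik}} . \tag{4}$$
*If $m+e_j$ is also admissible, then*
$$\langle A,x^{m_j}e_j\rangle=-M'_{j,m_j}\,\frac{\Omega(d_{j,m_j})}{\omega(d_{j,m_j})}. \tag{5}$$

*(iii) If $|m|=|n|+1$ and (R) holds, the vectors in $\mathcal B_m$ orthogonal to $\mathcal A_n$ are exactly the multiples of*
$$B(x)=\sum_{j=1}^r\sum_{l=0}^{m_j-1}\frac{\omega(d_{jl})}{\Omega'(d_{jl})}\,\frac{E_{jl}(x)}{M'_{jl}}. \tag{6}$$
*Moreover, $\langle x^{n_i}e_i,B\rangle=M_{i,n_i}\,\omega(a_{i,n_i})/\Omega(a_{i,n_i})$.*

For $r=1$, formula (6) gives the type II polynomial as a double sum, whatever the number $p$ of weights.

**Proof.** *Step 1: a partial fraction identity.* On rational functions define
$$(Xf)(t)=\lambda(t)f(t)+\rho(t)f(\sigma t).$$
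If $\xi=\sigma\eta$, with $\eta\neq0$ in case (M), then $\sigma t-\xi=q(t-\eta)$ and
$$\frac{\lambda(t)-\lambda(\xi)}{t-\xi}+\frac{\rho_*(t)-\rho_*(\eta)}{q(t-\eta)}=0. \tag{7}$$
Indeed, in case (M) the two terms are $\varepsilon-\varepsilon'/(t\xi)$ and $-\varepsilon+\varepsilon'/(qt\eta)$. In case (A) they are $\varepsilon(t+\xi)+\varepsilon'$ and $-\varepsilon(t+\eta+1)-\varepsilon'$.

Take $\xi=d_{jl}$ and $\eta=d_{j,l+1}$. Then (2) and (7) give
$$\bigl(X-\lambda(\xi)\bigr)\frac1{t-\xi}=\frac{\rho(\eta)}{q(t-\eta)}-\frac1q\sum_{h}\frac{\rho_h}{(\eta-d_h)(t-d_h)}. \tag{8}$$
Thus $X$ preserves the span of the functions $1/(t-d_{jl})$. All functions in this span are regular at every $a_{ik}$.

*Step 2: a transform.* For $B\in\mathbb C[x]^r$ put $\widehat B=\sum_jB_j(X)\frac1{t-d_j}$. We claim that for all $i,k$,
$$\langle\varphi_{ik}e_i,B\rangle=M_{ik}\widehat B(a_{ik}). \tag{9}$$
For constant $B$ this is (3). Suppose it holds for $B$. Since $x\varphi_{ik}=\lambda(a_{ik})\varphi_{ik}+\varphi_{i,k+1}$,
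$$\langle\varphi_{ik}e_i,xB\rangle=M_{ik}\bigl(\lambda(a_{ik})\widehat B(a_{ik})+\rho(a_{ik})\widehat B(\sigma a_{ik})\bigr)=M_{ik}(X\widehat B)(a_{ik}).$$
So it holds for $xB$, and (9) follows by linearity.

*Step 3: a Cauchy matrix.* By definition $E_{j0}=e_j$ and
$$E_{j,l+1}=\bigl(x-\lambda(d_{jl})\bigr)E_{jl}+\frac{M'_{jl}}q\sum_h\frac{\rho_h}{d_{j,l+1}-d_h}\,e_h .$$
By (8) and induction, $\widehat E_{jl}=M'_{jl}/(t-d_{jl})$. Therefore
$$\langle\varphi_{ik}e_i,E_{jl}\rangle=\frac{M_{ik}M'_{jl}}{a_{ik}-d_{jl}}. \tag{10}$$

Every component of $E_{jl}-x^le_j$ has degree less than $l$. Its component $h\ne j$ vanishes unless $\rho_h\neq0$, and in that case admissibility gives $l\le m_h$ whenever $l<m_j$. So the $E_{jl}$ with $l<m_j$ lie in $\mathcal B_m$. Ordered by degree, they arise from the monomial basis by a unitriangular change. The same holds for the $\varphi_{ik}e_i$ in $\mathcal A_n$. Now (10) proves (i).

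*Step 4: the solutions.* A rectangular Cauchy matrix with distinct nodes has full rank. Under (R), the solution spaces in (ii) and (iii) are therefore one-dimensional. The vectors (4) and (6) are nonzero because $\omega$ and $\Omega$ have no common zero.

In (ii), formula (10) and the partial fraction expansion of $\Omega/\omega$ give, for every $l\ge0$,
$$\langle A,E_{jl}\rangle=M'_{jl}\sum_{i,k}\frac{\Omega(a_{ik})}{\omega'(a_{ik})(a_{ik}-d_{jl})}=-M'_{jl}\frac{\Omega(d_{jl})}{\omega(d_{jl})}.$$
This vanishes for $l<m_j$. If $m+e_j$ is admissible, then $E_{j,m_j}-x^{m_j}e_j\in\mathcal B_m$, which gives (5).

In (iii), partial fractions give $\widehat B=\omega/\Omega$. Both assertions then follow from (9), since $(\varphi_{i,n_i}-x^{n_i})e_i\in\mathcal A_n$. ∎

## 3. Hypergeometric formulas

Consider the following three choices. Expanding $\rho$ at $\infty$, and also at $0$ in case (M), shows that each has the form (2).

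**Askey–Wilson level.** Case (M), with $\lambda=t+1/t$, $x=z+1/z$, $d_j=1/c_j$ and
$$\rho(t)=-\frac1t\,\frac{\prod_{s=1}^{r+2}(1-b_st)}{\prod_{j=1}^r(1-c_jt)},\qquad \prod_s b_s=q\prod_j c_j .$$

**Wilson level.** Case (A), with $\lambda=-t^2$, $x=y^2$, $d_j=-c_j$ and
$$\rho(t)=\frac{\prod_{s=1}^{r+2}(t+b_s)}{\prod_{j=1}^r(t+c_j)},\qquad \sum_s b_s=1+\sum_j c_j .$$

**Hahn level.** Case (A), with $\lambda=-t$, $d_j=-c_j$ and
$$\rho(t)=\frac{\prod_{s=1}^{r+1}(t+b_s)}{\prod_{j=1}^r(t+c_j)} .$$

**Corollary 2.** *Under the hypotheses of Theorem 1(ii), let $n_i\ge1$ and $C_i=\Omega(a_i)/\omega'(a_i)$. At the three levels, respectively,*
$$A_i=C_i\;{}_{p+r+2}\phi_{p+r+1}\!\left[\begin{matrix}\{q^{1-n_h}a_i/a_h\}_{h=1}^p,\ \{a_ic_jq^{m_j}\}_{j=1}^r,\ a_iz,\ a_i/z\\ \{qa_i/a_h\}_{h\ne i},\ \{a_ib_s\}_{s=1}^{r+2}\end{matrix};q,q\right], \tag{11}$$
$$A_i=C_i\;{}_{p+r+2}F_{p+r+1}\!\left[\begin{matrix}\{a_i-a_h+1-n_h\}_{h=1}^p,\ \{a_i+c_j+m_j\}_{j=1}^r,\ a_i+\mathrm iy,\ a_i-\mathrm iy\\ \{a_i-a_h+1\}_{h\ne i},\ \{a_i+b_s\}_{s=1}^{r+2}\end{matrix};1\right], \tag{12}$$
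$$A_i=C_i\;{}_{p+r+1}F_{p+r}\!\left[\begin{matrix}\{a_i-a_h+1-n_h\}_{h=1}^p,\ \{a_i+c_j+m_j\}_{j=1}^r,\ x+a_i\\ \{a_i-a_h+1\}_{h\ne i},\ \{a_i+b_s\}_{s=1}^{r+1}\end{matrix};1\right]. \tag{13}$$

**Proof.** At the Askey–Wilson level, $x-\lambda(t)=-(1-tz)(1-t/z)/t$, and $\Omega(t)$ is a constant multiple of $\prod_j(c_jt;q)_{m_j}$. Hence
$$\frac{\varphi_{ik}(x)}{M_{ik}}=(a_iz,a_i/z;q)_k\frac{\prod_j(a_ic_j;q)_k}{\prod_s(a_ib_s;q)_k},\qquad \frac{\Omega(a_{ik})}{\Omega(a_i)}=\prod_j\frac{(a_ic_jq^{m_j};q)_k}{(a_ic_j;q)_k}.$$
Also
$$\frac{\omega(t)}{\omega(q^kt)}=\prod_{h=1}^p\frac{(q^{1-n_h}t/a_h;q)_k}{(qt/a_h;q)_k}.$$
For $k<n_i$, the left side tends to $\omega'(a_i)/(q^k\omega'(a_{ik}))$ as $t\to a_i$. Substitution in (4) gives (11).

For (12) and (13), use in the same way
$$\frac{\Omega(t+k)}{\Omega(t)}=\prod_j\frac{(t+c_j+m_j)_k}{(t+c_j)_k},\qquad \frac{\omega(t)}{\omega(t+k)}=\prod_h\frac{(t-a_h+1-n_h)_k}{(t-a_h+1)_k}.\qquad ∎$$

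**The main theorem of [1].** At the Hahn level take $r=1$, $a_i=\alpha_i+1$, $c_1=\beta$, $(b_1,b_2)=(0,\beta+N+1)$ and $m=|n|-1$. Then (13) is the ${}_{p+2}F_{p+1}$ of [1, Theorem 2.1]. By Chu–Vandermonde,
$$L_{i1}[f]=\frac{N!}{(a_i+\beta)_{N+1}}\sum_yf(y)w_i(y).$$
Further,
$$C_i=\frac{(-1)^m(a_i+\beta)_m}{(n_i-1)!\prod_{h\ne i}(\alpha_h-\alpha_i)_{n_h}},\qquad \langle A,x^m\rangle=\frac{\binom Nm(\beta+1)_m}{\prod_h(\alpha_h+\beta+|n|)_{n_h}},$$
where the second formula is (5). So the normalized type I polynomial is this series multiplied by
$$\frac{(-1)^{|n|-1}(N+1-|n|)!\ \prod_h(\alpha_h+\beta+|n|)_{n_h}}{(n_i-1)!\,(\beta+1)_{|n|-1}\,(\alpha_i+\beta+|n|)_{N+2-|n|}\ \prod_{h\neq i}(\alpha_h-\alpha_i)_{n_h}},$$
exactly as in [1]. The excluded value $\alpha_i+\beta=-1$ follows by continuity.

**Other known cases.** The Hahn level with $p=1$, $a_1=0$, $b_1=-N$ and $x$ replaced by $-x$ gives the Hahn-like functionals of [10]. Case (A) with $\lambda=0$ and $\rho=\prod_{j=1}^r(t+b_j)/(t+c_j)$ gives the mixed Jacobi functionals of [8]. Taking $\lambda=0$ and $\rho=1$ gives those of [7], and then every $m$ is admissible.

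## 4. Positive weights and contour integrals

A *realization* of (3) consists of measures $\mu_j$ and a kernel $\Phi_t(x)$, holomorphic in $t$ near the points $a_{ik}$, such that
$$\rho(t)\Phi_{\sigma t}(x)=(x-\lambda(t))\Phi_t(x),\qquad \int\Phi_t\,d\mu_j=\frac1{t-d_j}. \tag{14}$$
The first relation gives $\varphi_{ik}\Phi_{a_i}=M_{ik}\Phi_{a_{ik}}$. Hence $L_{ij}[f]=\int f\,\Phi_{a_i}d\mu_j$, so the weight matrix has rank one. Formula (4) becomes
$$\sum_{i=1}^pA_i(x)\Phi_{a_i}(x)=\frac1{2\pi\mathrm i}\oint\frac{\Omega(t)}{\omega(t)}\,\Phi_t(x)\,dt, \tag{15}$$
where the contour consists of small circles around the zeros of $\omega$.

For the finite lattices, fix positive integers $N_j$ with $N_1+\dots+N_r=N+1$, and put
$$P(t)=\prod_j\prod_{l<N_j}(t-d_{jl}),\qquad P_j(t)=\frac{P(t)}{t-d_j},\qquad S(t)=\prod_j\frac{t-d_{j,N_j}}{t-d_j}.$$
Then $P(\sigma t)=q^{N+1}S(t)P(t)$. Given a basis $\psi_0,\dots,\psi_N$ of $\Pi_N$ and distinct points $x_0,\dots,x_N$, define $v_j$, $\mu_j$ and $\Phi$ by
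$$P_j(t)=\sum_{y=0}^Nv_j(y)\psi_y(t),\qquad \mu_j=\sum_yv_j(y)\delta_{x_y},\qquad \Phi_t(x_y)=\frac{\psi_y(t)}{P(t)}. \tag{16}$$
The second relation in (14) then holds by construction. The bases in part (b) below are those of Rosengren's approach to $6j$-symbols [13].

**Theorem 3.** *In each of the following cases, with real parameters, there is a realization in which every weight $\Phi_{a_i}d\mu_j$ is strictly positive up to an overall sign.*

*(a) **Hahn.** Work in case (A), with $\lambda=-t$, $d_j=-c_j$ and $\rho=tS(t)$. Assume $a_i>0$ and $c_j>N_1+\dots+N_{j-1}$ for all $i,j$. The realization is (16) with $x_y=y$ and $\psi_y=(t)_y$. Explicitly,*
$$v_j(y)=\frac1{y!}\sum_{k=0}^y(-1)^k\binom ykP_j(-k).$$

*(b) **Racah and $q$-Racah.** Write $s\prec t$ for $s<t$ in case (A), and for $s>t>0$ in case (M) with $0<q<1$. Put $\beta_l=\sigma^{-l}\beta$ and $\gamma_l=\sigma^{-l}\gamma$. Assume*
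$$\beta\prec d_{jl}\prec\gamma_N\quad(l<N_j),\qquad \gamma\prec a_i .$$
*The realization is (16) with $\psi_y=\prod_{l<y}(t-\beta_l)\prod_{l<N-y}(t-\gamma_l)$ and the following data.*

| Case | $\lambda(t)$ | $\rho(t)$ | $x_y$ |
|---|---|---|---|
| (A) | $-t^2+(\beta+\gamma-N)t$ | $(t-\beta)(t-\gamma)S(t)$ | $\beta_y\gamma_{N-y}$ |
| (M) | $t+\beta\gamma q^{-N}/t$ | $-qt^{-1}(t-\beta)(t-\gamma)S(t)$ | $\beta_y+\gamma_{N-y}$ |

*(c) **Askey–Wilson.** At the Askey–Wilson level assume $0<q<1$, $0<|a_i|<1$, $0<c_h<b_h$ for $h<r$, and*
$$0<b_s<\Bigl(q\prod_{h<r}c_h/b_h\Bigr)^{1/2}\qquad\text{for all }s.$$
*The weights are densities on $-2<x<2$.*

*In (a) and (b), condition (R) holds whenever $m_j\le N_j$ for all $j$. In (c) it holds for all $n,m$ if no $b_s/c_j$ lies in $\{q,q^2,\dots\}$.*

**Proof.** (a) The first relation in (14) is $t(t+1)_y=(t+y)(t)_y$. The coefficient of $(t)_y$ in a polynomial $f$ is
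$$\frac1{2\pi\mathrm i}\oint \frac{f(t)}{(t)_{y+1}}\,dt, \tag{17}$$
with the contour enclosing $0,\dots,-y$. This gives the formula for $v_j$.

For positivity, list the factors $t+c_h+l$ of $P_j$ in lexicographic order of $(h,l)$, and call them $t+g_1,\dots,t+g_N$. The hypothesis gives $g_s>s-1$. Multiply them in this order, using
$$(t+g)(t)_y=(t)_{y+1}+(g-y)(t)_y .$$
At step $s$ only indices $y\le s-1$ occur. So all the coefficients $v_j(y)$ are positive. Clearly $\Phi_{a_i}>0$.

(b) In case (A), $S(t)=1+(N+1)/t+O(t^{-2})$. In case (M), $S(\infty)=1$ and $S(0)=q^{-N-1}$. Thus $\rho$ has the form (2) in both cases. We have
$$\frac{\psi_y(\sigma t)}{\psi_y(t)}=q^N\frac{(t-\beta_y)(t-\gamma_{N-y})}{(t-\beta)(t-\gamma)}.$$
Also $x_y-\lambda(t)$ equals $(t-\beta_y)(t-\gamma_{N-y})$ in case (A), and $-1/t$ times this product in case (M). This proves the first relation in (14). Since $\beta_y\prec\gamma_{N-y}$ and the $\beta_y$ are distinct, these quadratics are distinct. Hence so are the $x_y$.

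Put $\psi_y^s=\prod_{l<y}(t-\beta_l)\prod_{l<s-y}(t-\gamma_l)$. For $0\le y\le s<N$, any number $g$ can be written as $g=\theta\beta_y+(1-\theta)\gamma_{s-y}$, and then
$$(t-g)\psi_y^s=\theta\,\psi_{y+1}^{s+1}+(1-\theta)\,\psi_y^{s+1}.$$
By iteration the $\psi_y=\psi_y^N$ span $\Pi_N$, so they form a basis. If $g$ is a zero of $P$, it lies strictly between $\beta_y$ and $\gamma_{s-y}$, so $0<\theta<1$. Hence $v_j(y)>0$. Finally, all the $\beta_l$ and $\gamma_l$ lie on one side of $a_i$, so the sign of $\psi_y(a_i)$ does not depend on $y$.

In (a) the zeros of $\rho$ are among $0$ and the $d_{j,N_j}$. In (b) they are among $\beta,\gamma$ and the $d_{j,N_j}$. None of these is an $a_{ik}$, or a $d_{jl}$ with $l<N_j$. This gives (R).

(c) Put $x=2\cos\theta$ and $k_t(\theta)=1/(te^{\pm\mathrm i\theta};q)_\infty$, where $\pm$ denotes the product over both signs. We use the Askey–Wilson integral [14]: for $|t_1|,\dots,|t_4|<1$,
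$$\frac1{2\pi}\int_0^\pi(e^{\pm2\mathrm i\theta};q)_\infty\prod_{s=1}^4k_{t_s}(\theta)\,d\theta=\frac{(t_1t_2t_3t_4;q)_\infty}{(q;q)_\infty\prod_{s<s'}(t_st_{s'};q)_\infty}. \tag{18}$$

*Claim.* Let $g_1,\dots,g_r,b_1,\dots,b_{r+2}>0$ satisfy $\prod g_h=\prod b_s$. Assume $g_h<b_h$ for $h<r$, and $b_s^2<\prod_{h<r}g_h/b_h$ for all $s$. Then there is a continuous $W$ on $[0,\pi]$, positive on $(0,\pi)$, with
$$\int_0^\pi k_t(\theta)W(\theta)\,d\theta=\frac{\prod_h(g_ht;q)_\infty}{\prod_s(b_st;q)_\infty},\qquad|t|<1 .$$

For $r=1$ this is (18) with parameters $t,b_1,b_2,b_3$. For $r>1$ put $\zeta=\sqrt{g_1/b_1}<1$. The parameters $g_h/\zeta$ and $b_s/\zeta$ with $h,s\ge2$ satisfy the hypotheses for $r-1$. Let $\widetilde W$ be their density, and set
$$K(\theta,\chi)=\frac{(q,\ \zeta^2,\ b_1\zeta e^{\pm\mathrm i\chi},\ e^{\pm2\mathrm i\theta};q)_\infty}{2\pi\,(b_1e^{\pm\mathrm i\theta},\ \zeta e^{\pm\mathrm i\theta\pm\mathrm i\chi};q)_\infty}.$$
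This kernel is continuous, and positive for $0<\theta<\pi$. By (18) with parameters $t,b_1,\zeta e^{\mathrm i\chi},\zeta e^{-\mathrm i\chi}$,
$$\int_0^\pi k_t(\theta)K(\theta,\chi)\,d\theta=\frac{(g_1t;q)_\infty}{(b_1t;q)_\infty}\,k_{\zeta t}(\chi).$$
So $W(\theta)=\int_0^\pi K(\theta,\chi)\widetilde W(\chi)\,d\chi$ has the required transform. This proves the claim.

Apply the claim with $g_h=c_hq^{\delta_{hj}}$, and call the resulting density $W_j$. Then
$$\int_0^\pi k_tW_j\,d\theta=\frac{H(t)}{1-c_jt},\qquad H(t)=\frac{\prod_h(c_ht;q)_\infty}{\prod_s(b_st;q)_\infty}.$$
The balancing condition gives
$$c_r=\frac{b_rb_{r+1}b_{r+2}}{q\prod_{h<r}c_h/b_h}<b_r .$$
So all $b_s$ and $c_h$ lie in $(0,1)$, and $H>0$ on $(-1,1)$. Since $H(qt)=-t\rho(t)H(t)$, the choice $\Phi_t=k_t/H(t)$ and $d\mu_j=-c_jW_j\,d\theta$ satisfies (14). The zeros of $\rho$ are among the $1/b_s$, which gives the statement about (R). ∎

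For $r=1$, part (a) gives $v_1(y)=\binom Ny(c_1+1)_{N-y}$, and hence the weights (1). Part (c) gives the classical Askey–Wilson weights with parameters $(a_i,b_1,b_2,b_3)$. Thus (11) provides the type I counterparts of the polynomials of [4].

The type II integral of [1] extends as well. In case (a), relations (14) hold identically in $t$, so $\int\Phi_t\sum_jB_j\,d\mu_j=\widehat B(t)$. For the vector (6) with $m_j\le N_j$, formula (17) then gives
$$\sum_{j=1}^rB_j(y)v_j(y)=\frac1{2\pi\mathrm i}\oint\frac{P(t)\,\omega(t)}{\Omega(t)\,(t)_{y+1}}\,dt .$$

## 5. A converse

This section is in the spirit of Wolfs's classification of ensembles of derivative type [6].

Let $\mathcal D\subset\mathbb C$ be a connected open set with $\sigma\mathcal D\subset\mathcal D$, and with $0\notin\mathcal D$ in case (M). Let $u_t(x)$ satisfy $u_{\sigma t}=(x-\lambda(t))u_t$. At the Hahn, Wilson and Askey–Wilson levels one can take, respectively,
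$$\Gamma(x+t),\qquad\Gamma(t+\mathrm iy)\Gamma(t-\mathrm iy),\qquad\frac{(t,q/t;q)_\infty}{(tz,t/z;q)_\infty}.$$
Let $\mu_1,\dots,\mu_r$ be *any* measures for which the integrals $V_j(t)=\int u_t\,d\mu_j$ converge absolutely and are holomorphic on $\mathcal D$. The transform of $x\,d\mu_j$ is $TV_j$, where $TF=\lambda F+F\circ\sigma$.

Say that these measures have a *universal contour formula at $m$* if there is a meromorphic function $G_m\not\equiv0$ on $\mathcal D$ with the following property. For all distinct $a_0,\dots,a_{|m|}\in\mathcal D$ that are not zeros or poles of $G_m$, the function
$$\sum_i\frac{u_{a_i}(x)}{G_m(a_i)\,\omega'(a_i)},\qquad \omega(t)=\prod_i(t-a_i),$$
is orthogonal to $x^l\,d\mu_j$ for all $j$ and $l<m_j$. This function is the residue sum of $u_t/(G_m\omega)$. The point is that $G_m$ does not depend on the $a_i$, as is the case in (15) and in the type I integrals of [1].

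**Theorem 4.** *Suppose that the $2r$ functions $V_j,TV_j$ are linearly independent, and that there are universal contour formulas at $(1,\dots,1)$ and $(2,\dots,2)$. Then there are a meromorphic function $V$ and a nonzero polynomial $D$ of degree at most $r$ such that $\rho=(V\circ\sigma)/V$ is rational and*
$$\operatorname{span}\{V_j\}=\frac VD\,\Pi_{r-1}.$$
*If $D$ has $r$ distinct zeros $d_j$, none fixed by $\sigma$, then $\rho$ has the form (2). In that case, after an invertible constant linear change of the $\mu_j$, the kernel $\Phi_t=u_t/V(t)$ satisfies (14).*

The remaining polynomials $D$ describe confluent cases, in which zeros merge or move to a fixed point of $\sigma$, possibly $\infty$. We do not study those cases, or resonant ones in which two $d_j$ lie on one $\sigma$-orbit.

**Proof.** A universal formula at $m$ says that all divided differences of order $|m|$ of $T^lV_j/G_m$ vanish, for $l<m_j$. Therefore
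$$T^lV_j\in G_m\Pi_{|m|-1}\qquad(l<m_j). \tag{19}$$
Write $G$ and $\widetilde G$ for the functions at $(1,\dots,1)$ and $(2,\dots,2)$. Comparing dimensions gives
$$\operatorname{span}\{V_j\}=G\,\Pi_{r-1},\qquad \operatorname{span}\{V_j,TV_j\}=\widetilde G\,\Pi_{2r-1}.$$
Both $G/\widetilde G$ and $t^{r-1}G/\widetilde G$ lie in $\Pi_{2r-1}$. So $G/\widetilde G=D\circ\sigma$ for a nonzero polynomial $D$ of degree at most $r$. Put $V=GD$. For every $f\in\Pi_{r-1}$,
$$\frac{T(Gf)}{\widetilde G}=\lambda\,(D\circ\sigma)\,f+\rho\,D\,(f\circ\sigma)\ \in\ \Pi_{2r-1}. \tag{20}$$
Taking $f=1$ shows that $\rho$ is rational.

Now suppose $D$ has $r$ distinct zeros, none fixed by $\sigma$. By (20) with $f=1$, the only finite poles of $\rho-\rho_*$ are at most simple poles at the $d_j$. In case (M) this uses $D(qt)/D(t)=1+O(t)$ at $0$.

Next take $f=D/(t-d_1)$ and divide (20) by $D\cdot(D\circ\sigma)$. This gives
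$$\frac{\lambda(t)}{t-d_1}+\frac{\rho(t)}{\sigma t-d_1}=O(1/t)\qquad(t\to\infty).$$
By (7), the same estimate holds with $\rho_*$ in place of $\rho$. So $\rho-\rho_*$ is bounded at infinity, which proves (2). Finally, the functions $V/(t-d_j)$ form a basis of $(V/D)\Pi_{r-1}$. This gives the required change of measures. ∎

## 6. Products of classical Hahn factors

Let $a_i,b_j>0$, with $a_i-a_h\notin\mathbb Z$ for $i\ne h$ and $b_j-b_h\notin\mathbb Z$ for $j\ne h$. Consider
$$L_{ij}[f]=\sum_{y=0}^Nf(y)\,\frac{(a_i)_y}{y!}\,\frac{(b_j)_{N-y}}{(N-y)!}. \tag{21}$$
Let $|n|=|m|+1\le N+1$. The case $m=0$ is trivial, so after relabelling assume $m_1\ge1$. Put
$$\omega(t)=\prod_i\prod_{k<n_i}(t-a_i-k),\qquad Q_j(t)=(t+b_j+m_j-1)_{N+1-m_j},$$
$$\tau=b_1+m_1-1,\qquad J=|m|-m_1,\qquad \nu_j(k)=(-1)^k\binom{N-m_1}k\frac{Q_j(-\tau-k)}{\prod_i(a_i+\tau+k)_{n_i}}.$$
Split $\mathbf k\in\{0,\dots,N-m_1\}^J$ into blocks $\mathbf k^{(2)},\dots,\mathbf k^{(r)}$ of lengths $m_2,\dots,m_r$. With $\Delta$ the Vandermonde product, define the terminating multiple hypergeometric sum
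$$R(t)=\sum_{\mathbf k}\Delta(\mathbf k)\prod_{j=2}^r\Bigl(\Delta(\mathbf k^{(j)})\prod_{l=1}^{m_j}\nu_j(k^{(j)}_l)\,\bigl(t+\tau+k^{(j)}_l\bigr)\Bigr).$$

**Theorem 5.** *For the functionals (21), the vectors in $\mathcal A_n$ orthogonal to $\mathcal B_m$ form a line. It is spanned by*
$$A_i(y)=\sum_{k=0}^{n_i-1}\frac{R(a_i+k)}{\omega'(a_i+k)\,Q_1(a_i+k)}\,\frac{(y+a_i)_k}{(a_i)_k}. \tag{22}$$
*With small circles around the zeros of $\omega$ as contour,*
$$\sum_iA_i(y)(a_i)_y=\frac1{2\pi\mathrm i}\oint\frac{R(t)\,(t)_y}{\omega(t)\,Q_1(t)}\,dt. \tag{23}$$
*If at least two entries of $m$ are nonzero, there is no universal contour formula at $m$.*

For $r=1$ we have $R=1$, and we recover the formulas of [1] up to normalization. The dual mixed polynomials follow from the symmetry $y\mapsto N-y$, which exchanges the $a_i$ with the $b_j$.

**Proof.** *Uniqueness.* We have $(a+k)_y=(a)_y(y+a)_k/(a)_k$. This shows that (22) implies (23). Together with the Chu–Vandermonde identity
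$$\sum_{y=0}^N\frac{(a)_y(b)_{N-y}}{y!\,(N-y)!}=\frac{(a+b)_N}{N!}, \tag{24}$$
it also shows that, in suitable bases, the pairing has matrix $[(a_i+k+b_j+l)_N]$.

For $0<t_1<\dots<t_s$ and integers $0\le y_1<\dots<y_s$, Euler's integral and Andréief's identity give
$$\det[\Gamma(t_\alpha+y_\beta)]=\int_{0<z_1<\dots<z_s}\det[z_\beta^{t_\alpha-1}]\,\det[z_\beta^{y_\alpha}]\,e^{-\sum z_\beta}\,dz>0,$$
because generalized Vandermonde determinants are positive. Hence $\det[(t_\alpha)_{y_\beta}]>0$. Apply Cauchy–Binet to (24). Every minor of order $|m|$ of the pairing matrix becomes a nonempty sum of nonzero terms of one sign. So the matrix has rank $|m|$, and the solutions form a line.

*Orthogonality.* For the moment let $R$ in (22) be any element of $\Pi_J$. For $l<m_j$ we have $(t+b_j+l)_N\in Q_j\Pi_{m_j-1}$. By (23) and (24), $A$ is therefore orthogonal to $\mathcal B_m$ provided that, for every $j$,
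$$\oint\frac{R(t)f(t)Q_j(t)}{\omega(t)Q_1(t)}\,dt=0\qquad\text{for all } f\in\Pi_{m_j-1}.$$
The integrand has degree at most
$$J+(m_j-1)+(m_1-m_j)-|n|=-2,$$
so there is no residue at infinity. For $j=1$ there are no poles outside the contour, and the condition holds. For $j\ge2$ the possible poles outside are at $-\tau-k$, $0\le k\le N-m_1$. Summing their residues turns the conditions into
$$\sum_{k=0}^{N-m_1}\nu_j(k)\,k^l\,R(-\tau-k)=0,\qquad 2\le j\le r,\quad 0\le l<m_j. \tag{25}$$

These are $J$ equations on $\Pi_J$. The map $R\mapsto A$ is injective because $J<|n|$. By uniqueness, (25) has rank $J$. A nonzero solution is thus the determinant with rows
$$\Bigl(\sum_k\nu_j(k)k^{l+s}\Bigr)_{s=0}^J\qquad(2\le j\le r,\ 0\le l<m_j)$$
and last row $\bigl((-\tau-t)^s\bigr)_{s=0}^J$.

Expand this determinant by linearity in its first $J$ rows and evaluate the resulting Vandermonde determinants. Then symmetrize over each block $\mathbf k^{(j)}$, which replaces $\prod_l(k_l^{(j)})^{l-1}$ by $\Delta(\mathbf k^{(j)})/m_j!$. The result is $(-1)^J/\prod_{j\ge2}m_j!$ times the stated sum $R$. This proves (22).

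*No universal formula.* With $u_t=\Gamma(y+t)$, the transforms are $V_j=\Gamma(t)(t+b_j)_N/N!$. Suppose $m_j,m_h\ge1$ with $j\ne h$. By (19), a universal formula would make $(t+b_j)_N/(t+b_h)_N$ a quotient of two polynomials of degree at most $|m|-1<N$. This is impossible, because $(t+b_j)_N$ and $(t+b_h)_N$ are coprime of degree $N$. ∎
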